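\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\Eb}{{\bf E}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wbar}{\overline}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Failure of noise stability in higher rank}
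\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the simple random walk on a lattice acting simply transitively on the Bruhat--Tits building of $\PGL_d$, $d\ge 3$, is not noise stable, and has a phase transition in the noise parameter. The same holds for quaternionic lattices in a product of two trees.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $\mu$ on a countable group $\Gamma$ and the {\bf random walk} $w_n=\gamma_1\cdots\gamma_n$, whose increments are independent with distribution $\mu$. Given $\rho\in[0,1]$, replace each increment by a fresh sample with probability $\rho$, independently of the others, and call $w_n^\rho$ the new product. How much does $w_n^\rho$ remember about $w_n$ when $n$ is large?

The pair $(w_n,w_n^\rho)$ is a random walk on $\Gamma\times\Gamma$ driven by
\[
\pi^\rho:=\rho\,\mu\otimes\mu+(1-\rho)\mu_\diag,
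\]
where $\mu_\diag$ is the copy of $\mu$ on the diagonal. We indicate convolution powers by a subscript, so the pair has law $\pi_n^\rho$, with both marginals equal to $\mu_n$. Its dependence is measured by
\[
\|\pi_n^\rho-\mu_n\otimes\mu_n\|_\TV=\tfrac12\|\pi_n^\rho-\mu_n\otimes\mu_n\|_{\ell^1}.
\]
The walk is {\bf noise sensitive} if this quantity tends to $0$ for all $\rho>0$, and {\bf noise stable} if it tends to $1$ for all $\rho<1$. Noise stability thus means that any positive proportion of shared increments can be detected from the two endpoints alone.

The subject goes back to Benjamini and Brieussel \cite{BB}, who proved that noise sensitive walks are Liouville. Virtually abelian groups are treated in \cite{Tweyl, BrT}. On those groups no generating walk with finite second moment is noise stable. Hyperbolic groups lie at the other extreme. For non-elementary walks with finite first moment, Tanaka \cite{Thyp} showed that the distance above tends to $1$ when $\rho$ is small, and suggested that this should extend to all $\rho<1$ in many cases. B\'enard and Tanaka \cite{BT} proved noise stability for symmetric generating walks with finite exponential moment on non-elementary hyperbolic groups with infinite abelianization. They also asked whether, on hyperbolic groups, the harmonic measure of $\pi^\rho$ always has smaller dimension than that of $\mu\otimes\mu$. In terms of the asymptotic entropy $h(\mu)=\lim H(\mu_n)/n$, the question is whether
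\begin{equation}\label{Eq:question}
h(\pi^\rho)<2h(\mu)\quad\text{for all $\rho<1$}.
\end{equation}

It is natural to guess that non-amenability is the reason for noise stability, since it forces $w_n$ to retain a linear amount of information about its increments. We show that this guess is wrong. Both noise stability and \eqref{Eq:question} fail when the tree of a free group is replaced by a building of higher rank.

\begin{theorem}\label{Thm:intro}
Let $F$ be a non-archimedean local field and $d\ge3$. Let $\Gamma<\PGL_d(F)$ act simply transitively on the vertices of the Bruhat--Tits building, and let $\mu$ drive the simple random walk on its $1$-skeleton. There is $C>1$ such that for all $n\ge1$ and all $\rho\in[0,1]$,
\[
C^{-1}(1-\rho)\le\|\pi_n^\rho-\mu_n\otimes\mu_n\|_\TV\le C(1-\rho).
\]
In particular, the $\mu$-random walk on $\Gamma$ is not noise stable.
\end{theorem}

Such a group is a cocompact lattice with property (T), and the $1$-skeleton is one of its Cayley graphs. Examples exist in $\PGL_d(\mathbb F_q((t)))$ for all $d$ and $q$ \cite{CS}, and in $\PGL_3(\Q_2)$ and $\PGL_3(\Q_3)$ \cite{CMSZ}. The condition on $d$ is sharp. For $d=2$, a torsion-free group of this kind is free, and the walk is noise stable by \cite{BT}.

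Theorem \ref{Thm:intro} is part of a stronger statement, which also describes entropy and harmonic measures. Let
\[
G:=\prod_i\PGL_{d_i}(F_i),\qquad K:=\prod_i\PGL_{d_i}(\mathcal O_i)
\]
be finite products, where $d_i\ge2$ and $F_i$ is a non-archimedean local field with ring of integers $\mathcal O_i$. The {\bf rank} of $G$ is $r:=\sum_i(d_i-1)$. Let $\Gamma<G$ act simply transitively on the vertex set $V:=G/K$. A measure $\mu$ on $\Gamma$ is {\bf isotropic} if $\mu(\gamma)$ depends only on $K\gamma K$. Denote by $L^2_{00}$ the orthogonal complement in $L^2(\Gamma\backslash G)$ of the functions fixed by $\prod_i\SL_{d_i}(F_i)$. We say that $\Gamma$ has {\bf strong spectral gap} if none of the groups $\SL_{d_i}(F_i)$ has almost invariant vectors in $L^2_{00}$.

Let $\cF$ be the full flag variety of $G$ and $\nu$ its $K$-invariant probability measure. For the walks below, $w_n\nu$ converges almost surely to the Dirac mass at a point $\xi_w$ of law $\nu$ (Lemma \ref{Lem:walk}). The {\bf harmonic measure} $\nu_{\pi^\rho}$ is the law of $(\xi_w,\xi_{w^\rho})$ on $\cF\times\cF$.

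\begin{theorem}\label{Thm:main}
Assume that $r\ge2$ and that $\Gamma$ has strong spectral gap. Let $\mu$ be a symmetric isotropic probability measure whose support is finite and generates $\Gamma$. There exist $0<\rho_0\le\rho_1<1$ and $C>1$ with the following properties.
\begin{enumerate}
\item For all $n\ge1$ and $\rho\in[0,1]$,
\[
C^{-1}(1-\rho)\le\|\pi_n^\rho-\mu_n\otimes\mu_n\|_\TV\le C(1-\rho).
\]
\item For $\rho\ge\rho_1$, the mutual information $2H(\mu_n)-H(\pi_n^\rho)$ is at most $C$ for all $n$. In particular $h(\pi^\rho)=2h(\mu)$.
\item For $\rho\ge\rho_1$, the measure $\nu_{\pi^\rho}$ is equivalent to $\nu\otimes\nu$, and
\[
\Big\|\frac{d\nu_{\pi^\rho}}{d(\nu\otimes\nu)}-1\Big\|_{L^2(\nu\otimes\nu)}\le C(1-\rho).
\]
\item For $\rho<\rho_0$, we have $h(\pi^\rho)<2h(\mu)$ and $\|\pi_n^\rho-\mu_n\otimes\mu_n\|_\TV\to1$.
\end{enumerate}
\end{theorem}

The mutual information therefore grows linearly for weak noise and stays bounded for strong noise. It also follows that $\rho\mapsto h(\pi^\rho)$ is not real analytic on $(0,1)$, in contrast with the analyticity of entropy on hyperbolic groups \cite{Gou}. The lower bound in (1) and assertion (4) adapt arguments from \cite{BB} and \cite{Thyp} respectively. The new content is the upper bound in (1), together with (2) and (3).

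The spectral gap assumption cannot be dropped, as the next consequence shows. We write $T_k$ for the $k$-regular tree.

\begin{corollary}\label{Cor:trees}
There are two groups with the same Cayley graph $T_6\times T_{14}$ such that the simple random walk is noise stable on one and not on the other.
\end{corollary}

\subsection{On the proof}

The guiding picture is as follows. Conditioned on its limit $\xi$, the walk moves along a flat pointing to $\xi$, and its position there is a random walk on $\Z^r$ with drift. The Cayley graph labels met on the way form an environment determined by $\xi$. The density of $\pi_n^\rho*(\nu\otimes\nu)$ at $(\xi,\xi')$ is an average over pairs of such paths, with a reward of order $1-\rho$ whenever the two paths read the same label at the same time. It is thus the partition function of a directed polymer in $\Z^{2r}$, with $2r-1$ transverse directions. In an independent environment, such a partition function stays bounded in $L^2$ at weak disorder as soon as there are three transverse directions \cite{IS, Bol}. This is the condition $r\ge2$.

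Our environment is far from independent, since the labels along a single ray determine $\xi$ and hence all the other labels. Decay of its two-point correlations is classical, see \cite{Moz} and the recent work \cite{BGV}. We need to control products of arbitrarily many labels. This is done in Section \ref{Sec:cut}. We cut the path into pieces and gain a fixed factor at each cut from the spectral gap of a copy of $\SL_2$. Section \ref{Sec:moment} turns this into a second moment estimate. The fact that both marginals of $\pi^\rho$ equal $\mu$ gives one cancellation in each variable, and the two together are enough in rank two. In Section \ref{Sec:end} we apply the estimate twice: first on the boundary, and then at finite time, in the spirit of Nash's heat kernel argument \cite{Nash}.

Isotropy is used throughout, and the proof does not cover general measures or lattices in real Lie groups. We also do not know whether the transition occurs at a single value of $\rho$.

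\section{Absolute continuity of harmonic measures and weak disorder}

\subsection{Preliminaries and the conditioned walk}\label{Sec:prelim}

We work in the setting of Theorem \ref{Thm:main}, and write $\e:=1-\rho$ and $\pi:=\pi^\rho$. The constants $c,C>0$ depend only on $(G,\Gamma,\mu)$ and may change from line to line.

Let $\varpi_i$ be a uniformizer of $F_i$, with $|\varpi_i|=1/q_i$ where $q_i$ is the size of the residue field. Let $T$, $N$, $N^-$ be the diagonal, upper unipotent and lower unipotent subgroups of $G$. Put $P:=TN$ and $P^-:=TN^-$, so that $\cF=G/P$. Let $o\in V$ be the vertex fixed by $K$, and for $m\ge1$ let $K_m<K$ be the principal congruence subgroup of level $m$.

A {\bf simple root} is a pair $\alpha=(i,k)$ with $1\le k<d_i$. We use simple roots to index the coordinates $\alpha(v)$ of $v\in\R^r$, and $|v|$ is the supremum norm. For $v\in\Z^r$, let $a_v\in T$ be the element whose diagonal entries in the $i$-th factor satisfy $t_k/t_{k+1}=\varpi_i^{-\alpha(v)}$. Let $U_\alpha<N$ be the group of elementary matrices with an entry at place $(k,k+1)$ of the $i$-th factor. For $R\in\Z$, let $U_\alpha(R)$ be the compact subgroup where this entry has absolute value at most $q_i^R$. Their transposes are $U_{-\alpha}$ and $U_{-\alpha}(R)$. Let $N_0:=N\cap K$, and let $N_j$ be its conjugate $a_vN_0a_v^{-1}$ with $v=(j,\dots,j)$.

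Set $|g|:=\max_i\log_{q_i}(\|g_i\|\,\|g_i^{-1}\|)$, where $\|\cdot\|$ is the largest absolute value of a matrix entry. This function is subadditive, symmetric and bi-$K$-invariant, and its balls in $V$ grow at most exponentially. With $D:=2\max_id_i$, matrix computations give
\begin{gather}
gK_mg^{-1}\supset K_{m+|g|},\qquad K_m=(K_m\cap N)(K_m\cap T)(K_m\cap N^-),\label{Eq:K}\\
a_vN_ja_v^{-1}\subset N_{j+\max_\alpha\alpha(v)},\qquad u\in N_{|u|}\ \ (u\in N),\qquad |u|\le Dj\ \ (u\in N_j,\ j\ge0).\label{Eq:N}
\end{gather}

The space $X:=\Gamma\backslash G$ is identified with $K$, and its invariant probability measure is the Haar measure of $K$. For a right action we write $\tau(g)f(x):=f(xg)$, and we extend $\tau$ to measures by integration. We denote by $E_{\alpha,R}$ the average over $U_\alpha(R)$, which is an orthogonal projection in $L^2$.

\begin{lemma}\label{Lem:gap}
There is $\theta\in(0,1)$ such that $\|E_{\alpha,R+1}f\|\le\theta\|f\|$ for all $\alpha$, all $R\in\Z$, and all $f\in L^2_{00}$ fixed by $U_{-\alpha}(-R)$.
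\end{lemma}

\begin{proof}
We first check that the copy of $\SL_2(F_i)$ generated by $U_{\pm\alpha}$ has no almost invariant vectors in $L^2_{00}$. For $d_i=2$ this is the hypothesis. For $d_i\ge3$, this copy normalizes a unipotent subgroup $F_i^2$, acting on it in the standard way. That subgroup has no non-zero fixed vector in $L^2_{00}$, by the Howe--Moore theorem \cite{HM}. The spectral measures of almost invariant unit vectors would then be almost invariant probability measures on the dual of $F_i^2$ minus the origin. Projecting and passing to a limit would give an $\SL_2(F_i)$-invariant probability measure on the projective line, which is impossible.

Conjugating by some $a_v$, we may assume $R=0$. The compact groups $U_{-\alpha}(0)$ and $U_\alpha(1)$ generate the stabilizers of two adjacent vertices of the tree of $\SL_2(F_i)$, hence the whole group \cite[II.1.4]{Serre}. Unit vectors fixed by the first, with $\|E_{\alpha,1}f\|\to1$, would be almost invariant under both.
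\end{proof}

Let $S:=\{a_vu: v\in\Z^r,\ u\in N\}$, and let $ds$ be the left Haar measure of $S$ giving mass $1$ to $N_0$. The Iwasawa decomposition gives $V=S/N_0$. Let $\Delta(s)$ be the modulus of conjugation by $s$ on $N$. Then $\Delta(s)\,ds$ is the image of $ds$ under inversion. The Poisson kernel $J(g,\xi):=\frac{dg\nu}{d\nu}(\xi)$ satisfies $J(s,P)=\Delta(s)$ for $s\in S$.

For $x=\Gamma k$ with $k\in K$, put $\xi_x:=kP$. For $z\in V$, let $\gamma(x,z)$ be the element of $\Gamma$ sending $o$ to $kz$, and write $\gamma(x,g):=\gamma(x,go)$. For each $x$, the map $z\mapsto\gamma(x,z)$ is a bijection from $V$ to $\Gamma$. Extend $\mu$ to a bi-$K$-invariant function on $G$, which we also view as a probability measure on $V$. Then
\begin{equation}\label{Eq:cocycle}
\gamma(x,gg')=\gamma(x,g)\gamma(xg,g'),\quad \mu(\gamma(x,g))=\mu(g),\quad J(\gamma(x,s),\xi_x)=\Delta(s).
\end{equation}

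Define $\hat\mu(ds):=\mu(s)\Delta(s)\,ds$. Since $\mu$ is symmetric, $\hat\mu$ is the image of $\mu(s)\,ds$ under inversion. It is therefore a probability measure, under which $s^{-1}o$ has law $\mu$. It is bi-$N_0$-invariant, and invariant under conjugation by $T\cap K$. Fix an integer $b$ such that $|s|<b$, $|v|\le b$ and $u\in N_b$ for all $s=a_vu\in\supp\hat\mu$. In particular $K_b$ fixes $so$ and $s^{-1}o$ for these $s$.

Let $s_1,s_2,\dots$ be independent with law $\hat\mu$, and write
\[
p_t:=s_1\cdots s_t=a_{v_t}u_t,\qquad z_t:=p_to.
\]
Then $(v_t)$ is a random walk on $\Z^r$ and $(z_t)$ is a Markov chain on $V$. The measure $\mu_t$ is isotropic and $p_t$ has law $\mu_t(s)\Delta(s)\,ds$, so
\begin{equation}\label{Eq:Doob}
\Pb\big(\gamma(x,z_t)=\gamma\big)=\mu_t(\gamma)J(\gamma,\xi_x).
\end{equation}
Summing over $\gamma$ shows that $\mu*\nu=\nu$. The chain $\gamma(x,z_t)$ is the $\mu$-random walk conditioned to converge to $\xi_x$. The following facts are standard for isotropic walks, compare \cite{CW}.

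\begin{lemma}\label{Lem:walk}
The vector $\lambda:=\Eb v_1$ has positive coordinates. For all $t\ge1$ and $v\in\Z^r$,
\[
\Pb(v_t=v)\le Ct^{-r/2},\qquad \Eb\, e^{c|u_t|}\le C.
\]
Moreover $w_n\nu$ converges almost surely to a Dirac mass.
\end{lemma}

\begin{proof}
The function $v\mapsto\Delta(a_v)^{-1/2}\Pb(v_1=v)$ is the Satake transform of $\mu$, hence is invariant under the Weyl group \cite[Section 4.2]{Car}. The reflection associated with $\alpha=(i,k)$ exchanges two consecutive diagonal entries. It sends $v$ to $v-\alpha(v)\alpha^\vee$, where $\alpha^\vee$ is the coroot, and multiplies $\Delta(a_v)$ by $q_i^{-2\alpha(v)}$. Thus
\[
\Pb(v_1=v-\alpha(v)\alpha^\vee)=q_i^{-\alpha(v)}\,\Pb(v_1=v).
\]
Some element of $\supp\mu$ moves the $i$-th coordinate of $o$, and its double coset contains an element $a_v$ with $\alpha(v)>0$. Therefore
\[
\alpha(\lambda)=\sum_{\alpha(v)>0}\alpha(v)\big(1-q_i^{-\alpha(v)}\big)\Pb(v_1=v)>0.
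\]
The coroots form a basis of $\R^r$, so the law of $v_1$ is not carried by an affine hyperplane. This gives the classical bound on $\Pb(v_t=v)$.

Moving the diagonal parts of $s_1\cdots s_t$ to the left and using \eqref{Eq:N}, we get
\begin{equation}\label{Eq:ut}
u_t\in N_j\quad\text{with}\quad j=b+\max_{k\le t}\max_\alpha\alpha(v_k-v_t).
\end{equation}
Since $\alpha(\lambda)>0$, Hoeffding's inequality shows that this maximum has an exponential tail, uniformly in $t$.

Finally, $(w_no)$ has the same law as $(s_1^{-1}\cdots s_n^{-1}o)$. Write $s_1^{-1}\cdots s_n^{-1}=u'_na_{-v_n}$. All coordinates of $v_n$ tend to $+\infty$. Hence $u_n'$ converges in $N$ by \eqref{Eq:N}, while $a_{-v_n}$ contracts the open $N$-orbit of $\cF$, which has full measure, to a point.
\end{proof}

We now introduce the transfer operators. They act on $L^2(Y\times Y)$, where the space $Y$ and an initial function $f_0$ are chosen in one of two ways.
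\begin{itemize}
\item[(I)] $Y=X$ and $f_0=1$.
\item[(II)] $Y=X\times S$, with the action $(x,p)s=(xs,ps)$ and the invariant measure $dx\,\Delta(p)\,dp$, and $f_0$ is the indicator function of $(X\times N_0)^2$.
\end{itemize}
In both cases $x,x'$ denote the $X$-coordinates of $y,y'\in Y$. For a finitely supported measure $\sigma$ on $\Gamma\times\Gamma$, set
\[
\cL_\sigma f(y,y'):=\iint\sigma\big(\gamma(x,s),\gamma(x',s')\big)f(ys,y's')\Delta(s)\Delta(s')\,ds\,ds'.
\]
By \eqref{Eq:cocycle}, we have $\cL_\sigma\cL_{\sigma'}=\cL_{\sigma*\sigma'}$, and $\cL_\sigma f$ is $N_0\times N_0$-invariant. Put
\[
\cL:=\cL_{\mu\otimes\mu}=\tau(\hat\mu)\otimes\tau(\hat\mu),\qquad \cM:=\cL_\pi,\qquad f_n:=\cM^nf_0.
\]
In case (I), $f_n(x,x')$ is the density of $\pi_n*(\nu\otimes\nu)$ with respect to $\nu\otimes\nu$ at $(\xi_x,\xi_{x'})$. In case (II), the value of $\cL_\sigma f_0$ at $((x,s^{-1}),(x',s'^{-1}))$ is $\sigma(\gamma(x,s),\gamma(x',s'))\Delta(s)\Delta(s')$. So in that case
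\begin{equation}\label{Eq:energy}
\|\cL_\sigma f_0\|^2=\cE(\sigma):=\sum_{\gamma,\gamma'}|\sigma(\gamma,\gamma')|^2\,\Xi(\gamma)\Xi(\gamma'),\qquad \Xi(g):=\int J(g,\xi)^2\,d\nu(\xi).
\end{equation}
Lastly, we write $\pi=(1+\e\phi)\,\mu\otimes\mu$, where
\[
\phi(\gamma,\gamma'):=\mathbf 1_{\gamma=\gamma'}/\mu(\gamma)-1\quad\text{on $(\supp\mu)^2$}.
\]
The function $\phi$ is bounded and has $\mu$-mean zero in each variable.

\subsection{Cut times and technical lemmas}\label{Sec:cut}

For $u\in N$, define the difference operator
\[
\nabla_u:=\int_{T\cap K_b}\big(\tau(tut^{-1})-1\big)\,dt,
\]
where $dt$ is the Haar probability measure. On $L^2(X)$ it commutes with $T\cap K_b$ and takes values in $L^2_{00}$. In this section $\tau$, $\nabla_u$ and $E_{\alpha,R}$ act on the first variable of $Y\times Y$. All statements remain true with the variables exchanged. We let $\psi$ denote any $K_b\times K_b$-invariant function on $X\times X$ with $|\psi|\le1$.

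The next proposition is the main step of the paper. It will show that the translates of $\nabla_u(\psi f_n)$ along the flat are almost orthogonal, uniformly in $n$.

\begin{proposition}\label{Prop:key}
There are $\e_1,c_1,C_1>0$ such that the following holds for $\e\le\e_1$. Let $\cA$ be a product of $\ell$ operators, each equal to $\cL$ or $\cM$, and let $f\in L^2(Y\times Y)$ be $N_0\times N_0$-invariant. If $\ell\ge C_1|u|$ and $R\ge b\ell$, then for every simple root $\alpha$,
\[
\|E_{\alpha,R}\nabla_u(\psi\,\cA f)\|\le Ce^{-c_1\ell}\|f\|.
\]
\end{proposition}

Let $\lambda_*:=\min_\alpha\alpha(\lambda)$ and $\delta:=\lambda_*/(4D)$. Given an integer $m$, we call a time $j\in[0,\ell]$ {\bf good} if
\[
|v_i-v_j-(i-j)\lambda|\le\delta|i-j|+m\quad\text{for all $0\le i\le\ell$}.
\]

\begin{lemma}\label{Lem:good}
One can choose $m$ so that, with probability at least $1-Ce^{-c\ell}$, there are at least $\ell/4$ good times in $[\ell/2,\ell]$.
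\end{lemma}

\begin{proof}
Call an integer interval $I=[i,j]$ bad if its endpoints violate the inequality above. By Hoeffding's inequality this has probability at most $\eta_me^{-c_0|I|}$, where $|I|$ is the cardinality, $c_0>0$ does not depend on $m$, and $\eta_m\to0$ as $m\to\infty$. Every time that is not good lies in a bad interval. A finite family of intervals has a disjoint subfamily covering at least half of its union. So if more than $\ell/4$ times are not good, there are disjoint bad intervals of total cardinality at least $\ell/8$. Disjoint intervals are bad independently. Summing over all families, the probability of this event is at most
\[
e^{-c_0\ell/16}\Big(1+\eta_m\sum_{k\ge1}e^{-c_0k/2}\Big)^{\ell+1},
\]
which decays exponentially for large $m$.
\end{proof}

Fix such an $m$, and set $M:=b+D(b+3m)$ and $H_j:=a_{v_j}K_Ma_{v_j}^{-1}$. At a good time, the lower triangular part of $H_j$ fixes the past of the trajectory, and its upper triangular part fixes the future. The precise statement is as follows.

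\begin{lemma}\label{Lem:cut}
Let $j\ge\ell/2$ be good, and let $u^*\in N$ satisfy $|u^*|\le\delta\ell/2$. Then:
\begin{enumerate}
\item $H_j\cap N^-\subset(u^*p_i)K_b(u^*p_i)^{-1}$ for $0\le i\le j$;
\item $H_j\cap N\subset p_iK_bp_i^{-1}$ for $j\le i\le\ell$;
\item $H_j$ fixes $z_j$;
\item $u^*\in H_j$, provided $\ell$ exceeds a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $j$ is good, for $0\le k\le i\le\ell$ and every $\alpha$ we have
\[
\alpha(v_k-v_i)\le-(\lambda_*-\delta)(i-k)+2\delta|i-j|+2m.
\]
Write $u^*p_i=a_{v_i}u_i^*$, so that $u_i^*=(a_{v_i}^{-1}u^*a_{v_i})u_i$. We bound the second factor by \eqref{Eq:ut}. We bound the first by \eqref{Eq:N}, using the case $k=0$ above and $|u^*|\le\delta j\le\delta i+\delta|i-j|$. This gives $|u_i^*|\le D(b+2m+3\delta|i-j|)$. By the choice of $\delta$ and $M$,
\begin{equation}\label{Eq:level}
b+|u_i^*|\le M-Dm+(\lambda_*-\delta)|i-j|.
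\end{equation}
By \eqref{Eq:K}, the group $(u^*p_i)K_b(u^*p_i)^{-1}$ contains $a_{v_i}K_{b+|u_i^*|}a_{v_i}^{-1}$.

For $i\le j$, every coordinate of $v_j-v_i$ is at least $(\lambda_*-\delta)|i-j|-m$. Conjugation by $a_{v_j-v_i}$ adds between $1$ and $D$ of these coordinates to the valuation of each entry below the diagonal. So the off-diagonal entries of $a_{v_i}^{-1}(H_j\cap N^-)a_{v_i}$ have valuation at least the right-hand side of \eqref{Eq:level}. This proves (1). The same computation above the diagonal, with $u^*=1$, proves (2). Taking $i=j$ and $u^*=1$ in \eqref{Eq:level} gives (3). Finally, the off-diagonal entries of $a_{v_j}^{-1}u^*a_{v_j}$ have valuation at least $(\lambda_*-2\delta)j-Dm$, which gives (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:key}]
Take $C_1:=2/\delta$. We may assume that $\ell$ is large. Let $(s_i',p_i')$ be an independent copy of $(s_i,p_i)$. Then
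\begin{equation}\label{Eq:FK}
\cA f(y,y')=\Eb\big[W_1\cdots W_\ell\,f(yp_\ell,y'p'_\ell)\big],
\end{equation}
where, for some $\e^{(i)}\in\{0,\e\}$,
\[
W_i(x,x'):=1+\e^{(i)}\phi\big(\gamma(xp_{i-1},s_i),\gamma(x'p'_{i-1},s_i')\big).
\]
Thus $|W_i-1|\le\varsigma-1$ with $\varsigma:=1+\e\max|\phi|$. By \eqref{Eq:cocycle},
\[
\gamma(xp_{i-1},s_i)=\gamma(x,z_{i-1})^{-1}\gamma(x,z_i).
\]
So $W_i$ depends on the first path only through $(z_{i-1},z_i)$, and applying $\tau(g)$ replaces this pair by $(gz_{i-1},gz_i)$. In particular $W_i$ is fixed by $p_{i-1}K_bp_{i-1}^{-1}$. Likewise, the last factor in \eqref{Eq:FK} depends on the first path only through $z_\ell$, and is fixed by $p_\ell N_0p_\ell^{-1}$.

The exceptional paths of Lemma \ref{Lem:good} contribute at most $Ce^{-c\ell}\varsigma^\ell\|f\|$ to the norm we are estimating. For the other paths, fix an integer $L$ with $(\lambda_*-\delta)L-m\ge2M+1$. Select, as a function of $(v_i)_{i\le\ell}$, good times $j_1<\dots<j_k$ in $[\ell/2,\ell]$ with gaps at least $L$ and with $k\ge\ell/(4L)$. Then
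\begin{equation}\label{Eq:spacing}
\alpha(v_{j_{e+1}})-\alpha(v_{j_e})\ge2M+1\quad\text{for $1\le e<k$}.
\end{equation}

\smallskip
\noindent\emph{Step 1: averaging between the cuts.}
Let $\cG$ be generated by $(v_i)_{i\le\ell}$, the vertices $z_{j_1},\dots,z_{j_k}$, and the whole second path. By the Markov property, the pieces into which the times $j_e$ cut $(z_i)$ are independent given $\cG$. Hence $\psi$ times the conditional expectation of the integrand in \eqref{Eq:FK} equals $\wbar W_0\wbar W_1\cdots\wbar W_{k-1}\wbar f$, where
\begin{gather*}
\wbar W_0:=\psi\,\Eb\Big[\prod_{i\le j_1}W_i\,\Big|\,\cG\Big],\qquad
\wbar W_e:=\Eb\Big[\prod_{j_e<i\le j_{e+1}}W_i\,\Big|\,\cG\Big],\\
\wbar f:=\Eb\Big[\prod_{i>j_k}W_i\cdot f(yp_\ell,y'p_\ell')\,\Big|\,\cG\Big].
\end{gather*}
The group $T\cap K$ preserves the law of $(z_i)$ and does not change $(v_i)$. Its subgroup $T\cap K_M$ fixes each $z_{j_e}$, by Lemma \ref{Lem:cut}(3). It therefore preserves the conditional law of each piece, and all the functions $\wbar W_e$ are $T\cap K_M$-invariant.

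By Lemma \ref{Lem:cut}(2), for $1\le e\le k$ the group $H_{j_e}\cap N$ fixes $\wbar W_e,\dots,\wbar W_{k-1}$ and $\wbar f$. By Lemma \ref{Lem:cut}(4), the elements $tut^{-1}$ occurring in $\nabla_u$ lie in $H_{j_1}\cap N$. Setting $\Psi_e:=\nabla_u(\wbar W_0\cdots\wbar W_{e-1})$, we obtain
\[
\Psi_{e+1}=\Psi_e\wbar W_e,\qquad \nabla_u(\wbar W_0\cdots\wbar W_{k-1}\wbar f)=\Psi_k\wbar f.
\]
For fixed $x'$, the function $\Psi_e$ lies in $L^2_{00}$. It is fixed by $T\cap K_M$, which commutes with $\nabla_u$. It is also fixed by $H_{j_e}\cap N^-$, by Lemma \ref{Lem:cut}(1) with $u^*=1$ and $u^*=tut^{-1}$. So it is fixed by $H_{j_e}\cap P^-$.

\smallskip
\noindent\emph{Step 2: contraction at each cut.}
Keep $x'$ fixed. Let $E_e$ be the average over $H_{j_e}\cap U_\alpha=U_\alpha(\alpha(v_{j_e})-M)$, and put $\Theta_e:=E_e\Psi_e\in L^2_{00}$. Let $P_\alpha^-$ be the parabolic subgroup generated by $P^-$ and $U_\alpha$. Since $N\cap P_\alpha^-=U_\alpha$, the decomposition \eqref{Eq:K} gives
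\[
H_{j_e}\cap P_\alpha^-=(H_{j_e}\cap U_\alpha)(H_{j_e}\cap P^-).
\]
Thus $\Theta_e$ is the average of $\Psi_e$ over this compact group, and is fixed by it. In particular it is fixed by $U_{-\alpha}(-\alpha(v_{j_e})-M)$. By \eqref{Eq:spacing} and Lemma \ref{Lem:gap}, $\|E_{e+1}\Theta_e\|\le\theta\|\Theta_e\|$ in $L^2(X)$.

We have $E_{e+1}=E_{e+1}E_e$, and $E_e$ commutes with multiplication by $\wbar W_e$. Therefore
\[
\Theta_{e+1}=E_{e+1}(\Theta_e\wbar W_e)=E_{e+1}\Theta_e+E_{e+1}\big(\Theta_e(\wbar W_e-1)\big).
\]
With $g:=j_{e+1}-j_e$ we have $|\wbar W_e-1|\le\varsigma^g-1$. By Bernoulli's inequality,
\[
\|\Theta_{e+1}\|\le(\theta+\varsigma^g-1)\|\Theta_e\|\le\theta\,\varsigma^{g/\theta}\|\Theta_e\|.
\]
As $\|\Theta_1\|\le2\varsigma^{j_1}$, we get $\|\Theta_k\|_{L^2(X)}\le2\theta^{k-1}\varsigma^{j_k/\theta}$ for every $x'$.

\smallskip
\noindent\emph{Step 3: the last piece.}
Since $R\ge b\ell\ge\alpha(v_{j_k})$, we have in $L^2(Y\times Y)$
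\[
\|E_{\alpha,R}(\Psi_k\wbar f)\|\le\|E_k(\Psi_k\wbar f)\|=\|\Theta_k\wbar f\|.
\]
The function $\wbar f$ is fixed by $H_{j_k}\cap N$, so in $\int|\Theta_k|^2|\wbar f|^2$ we may replace $|\Theta_k|^2$ by its average over this group. As $|\Theta_k|^2$ is fixed by $H_{j_k}\cap P^-$, this is its average over $H_{j_k}$. Every $H_{j_k}$-orbit in $X$ is a translate of a $K_M$-orbit, and so has measure $[K:K_M]^{-1}$. The average is therefore at most $[K:K_M]\,\|\Theta_k\|^2_{L^2(X)}$ at every point. Since $\|\wbar f\|\le\varsigma^{\ell-j_k}\|f\|$, we conclude that
\[
\|\Theta_k\wbar f\|\le C\theta^{\ell/(4L)}\varsigma^{\ell/\theta}\|f\|.
\]
Take the expectation and add the contribution of the exceptional paths. Both terms decay exponentially in $\ell$ once $\varsigma$ is close enough to $1$.
\end{proof}

From now on $\e\le\e_1$. We set $\kappa:=2r+1$ and
\[
\Lambda_n^2:=\sum_{\ell=0}^ne^{-c_1\ell}\|f_{n-\ell}\|^2.
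\]

\begin{lemma}\label{Lem:orth}
In either case \textup{(I)} or \textup{(II)}, let $h=\nabla_u(\psi f_n)$ and $\tilde h=\nabla_{\tilde u}(\psi f_{\tilde n})$. Let $Q,\tilde Q$ be bounded operators acting on the second variable. For all $v,\tilde v\in\Z^r$,
\[
\big|\langle\tau(a_v)Qh,\tau(a_{\tilde v})\tilde Q\tilde h\rangle\big|\le C\|Q\|\|\tilde Q\|\left(\frac{(1+|u|)(1+|\tilde u|)}{1+|v-\tilde v|}\right)^{\kappa}\Lambda_n\Lambda_{\tilde n}.
\]
\end{lemma}

\begin{proof}
We first show that for a large constant $C_2$ and every $\alpha$,
\begin{equation}\label{Eq:shallow}
\|E_{\alpha,R}h\|\le Ce^{-cR}\Lambda_n\quad\text{when $R\ge C_2(1+|u|)$}.
\end{equation}
Let $\ell:=\lfloor R/(8b)\rfloor$. If $\ell\le n$, apply Proposition \ref{Prop:key} to $f_n=\cM^\ell f_{n-\ell}$ and use $\|f_{n-\ell}\|\le e^{c_1\ell/2}\Lambda_n$. If $\ell>n$ in case (I), apply it to $f_n=\cM^n\cL^{\ell-n}1$ and use $1\le\|f_n\|$. If $\ell>n$ in case (II), then $h$ is supported on points whose first variable $(x,p)$ satisfies $|p|\le bn+|u|\le R/4$. For a given $p$, the elements $u'\in U_\alpha(R)$ with $|pu'|\le R/4$ lie in one coset of $U_\alpha(\lfloor R/2\rfloor)$. The Cauchy--Schwarz inequality then gives $\|E_{\alpha,R}h\|\le2^{-R/4}\|h\|$. This proves \eqref{Eq:shallow}.

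Exchanging the two vectors if necessary, choose $\alpha$ with $\alpha(\tilde v-v)=|v-\tilde v|$. By \eqref{Eq:K}, $\tilde h$ is fixed by $N\cap K_{b+|\tilde u|}$. So $\tau(a_{\tilde v-v})\tilde Q\tilde h$ is fixed by $U_\alpha(R)$, where $R:=|v-\tilde v|-b-|\tilde u|$. The inner product is thus at most $\|Q\|\|\tilde Q\|\|E_{\alpha,R}h\|\|\tilde h\|$ in absolute value. We use \eqref{Eq:shallow} when $|v-\tilde v|$ exceeds a large multiple of $1+|u|+|\tilde u|$, and $\|h\|\le2\Lambda_n$ otherwise.
\end{proof}

\subsection{A second moment estimate}\label{Sec:moment}

We now compare the noisy evolution with the independent one, over time intervals of arbitrary length.

\begin{proposition}\label{Prop:moment}
In either case \textup{(I)} or \textup{(II)}, for all $0\le k\le k'$,
\[
\sum_{n=k}^{k'}\|f_n-\cL^{n-k}f_k\|^2\le C\e^2\sum_{n=k}^{k'}\Lambda_n^2.
\]
\end{proposition}

The assumption $r\ge2$ enters only through the next lemma. For $t,\tilde t\ge1$, define
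\[
\omega_t(v):=\Eb\big[(1+|u_t|)^\kappa\,\mathbf 1_{v_t=v}\big],\qquad O(t,\tilde t):=\sum_v\omega_t(v)\omega_{\tilde t}(v).
\]

\begin{lemma}\label{Lem:overlap}
The series $\sum_{t,\tilde t}O(t,\tilde t)^2$ and $\sum_{t,\tilde t}(t\tilde t)^{-1/2}O(t,\tilde t)$ converge.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:walk} and H\"older's inequality, $\sum_v\omega_t(v)\le C$ and $\omega_t(v)\le C\,\Pb(v_t=v)^{0.95}$. Since $r\ge2$, we have $\Pb(v_t=v)\le C/t$. Combined with Hoeffding's inequality, this gives
\[
\omega_t(v)\le Ct^{-0.9}e^{-c|v-t\lambda|^2/t}.
\]
Every $v$ is at distance at least $|\lambda||t-\tilde t|/2$ from one of $t\lambda$ and $\tilde t\lambda$. Hence
\[
O(t,\tilde t)\le Ct^{-0.9}e^{-c(t-\tilde t)^2/t}+C\tilde t^{\,-0.9}e^{-c(t-\tilde t)^2/\tilde t}.
\]
By symmetry it is enough to sum the first term. We have $\sum_{\tilde t}e^{-c(t-\tilde t)^2/t}\le C\sqrt t$ and $\sum_{\tilde t}\tilde t^{\,-1/2}e^{-c(t-\tilde t)^2/t}\le C$. The two series are therefore bounded by $C\sum_tt^{-1.3}$ and $C\sum_tt^{-1.4}$ respectively.
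\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:moment}]
For $z\in V$ with $\mu(z)>0$, let $\hat\mu^z$ be $\hat\mu$ conditioned on $s^{-1}o=z$, so that $\hat\mu=\sum_z\mu(z)\hat\mu^z$. This measure is carried by a single coset $a_{v^z}N$, and is invariant under conjugation by $T\cap K_b$. The function
\[
\Phi_{z,z'}(x,x'):=\phi\big(\gamma(x,z),\gamma(x',z')\big)
\]
is bounded and $K_b\times K_b$-invariant. Since $\gamma(x,s)=\gamma(xs,s^{-1})^{-1}$ and $\phi$ is invariant under inversion,
\[
(\cM-\cL)f=\e\sum_{z,z'}\mu(z)\mu(z')\big(\tau(\hat\mu^z)\otimes\tau(\hat\mu^{z'})\big)(\Phi_{z,z'}f).
\]
Both $\sum_z\mu(z)\Phi_{z,z'}$ and $\sum_{z'}\mu(z')\Phi_{z,z'}$ vanish identically. We may therefore subtract $\hat\mu$ from both $\hat\mu^z$ and $\hat\mu^{z'}$ in this formula. Put $\beta_t^z:=\hat\mu_{t-1}*(\hat\mu^z-\hat\mu)$, and note that $|\beta_t^z|\le C\hat\mu_t$. By telescoping,
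\[
f_n-\cL^{n-k}f_k=\sum_{t=1}^{n-k}\cL^{t-1}(\cM-\cL)f_{n-t}.
\]
It is thus enough to prove, for fixed $z,z'$ and for $\psi$ as in Section \ref{Sec:cut}, that
\begin{equation}\label{Eq:goal}
\sum_{n=k}^{k'}\Big\|\sum_{t=1}^{n-k}\big(\tau(\beta_t^z)\otimes\tau(\beta_t^{z'})\big)(\psi f_{n-t})\Big\|^2\le C\sum_{n=k}^{k'}\Lambda_n^2.
\end{equation}
As $\beta_t^z$ is invariant under conjugation by $T\cap K_b$, we have $\tau(\beta_t^z)=A_t+B_t$ with
\[
A_t:=\int\tau(a_v)\,d\beta_t^z(a_vu),\qquad B_t:=\int\tau(a_v)\nabla_u\,d\beta_t^z(a_vu).
\]
Write $\tau(\beta_t^{z'})=A_t'+B_t'$ in the same way. We prove \eqref{Eq:goal} for each of the four resulting terms.

\smallskip
\noindent\emph{The term $A_t\otimes A_t'$.}
The operators $\tau(a_v)$ form a unitary representation of $\Z^r$. With $\chi(\zeta):=\Eb\,e^{\mathrm i\zeta\cdot v_1}$, the operator $A_t$ is the spectral multiplier
\[
g_t(\zeta)=\chi(\zeta)^{t-1}\big(e^{\mathrm i\zeta\cdot v^z}-\chi(\zeta)\big).
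\]
Since $\Eb|e^{\mathrm i\zeta\cdot v_1}-\chi(\zeta)|^2=1-|\chi(\zeta)|^2$ and $\Pb(v_1=v^z)>0$, we get $\sum_t|g_t(\zeta)|^2\le C$. As $|g_t|$ is non-increasing in $t$, this also gives $\|A_t\|\le Ct^{-1/2}$. The same bounds hold for $A_t'$ and its multiplier $g_t'$. Hence $\sum_t|g_t(\zeta)g_t'(\zeta')|\le C$ uniformly in $\zeta,\zeta'$. Decompose $L^2(Y\times Y)$ spectrally under $\Z^r\times\Z^r$. In each fiber the sum over $t$ is a convolution in time with a kernel of bounded $\ell^1$-norm, and Young's inequality gives the bound $C\sum_{n=k}^{k'}\|f_n\|^2$.

\smallskip
\noindent\emph{The terms $B_t\otimes A_t'$ and $A_t\otimes B_t'$.}
By symmetry we treat the first. Fix $n$, expand the square, and apply Lemma \ref{Lem:orth} with $Q=A_t'$ and $\tilde Q=A'_{\tilde t}$. Writing $\Omega(v):=\sum_{t=1}^{n-k}t^{-1/2}\omega_t(v)\Lambda_{n-t}$, we obtain
\begin{align*}
\Big\|\sum_t(B_t\otimes A_t')(\psi f_{n-t})\Big\|^2&\le C\sum_{v,\tilde v}\frac{\Omega(v)\Omega(\tilde v)}{(1+|v-\tilde v|)^\kappa}\le C\sum_v\Omega(v)^2\\
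&=C\sum_{t,\tilde t}(t\tilde t)^{-1/2}O(t,\tilde t)\Lambda_{n-t}\Lambda_{n-\tilde t}.
\end{align*}
Now sum over $n$, using $2\Lambda_{n-t}\Lambda_{n-\tilde t}\le\Lambda_{n-t}^2+\Lambda_{n-\tilde t}^2$ and Lemma \ref{Lem:overlap}.

\smallskip
\noindent\emph{The term $B_t\otimes B_t'$.}
This is a superposition of the vectors
\[
\big(\tau(a_v)\nabla_u\otimes\tau(a_{v'})\nabla_{u'}\big)(\psi f_{n-t}).
\]
To bound the inner product of two of them, apply Lemma \ref{Lem:orth} in the variable where the two translations are farther apart. The operators acting in the other variable have norm at most $2$. We obtain decay with exponent $\kappa$ in the distance between the two points of $\Z^{2r}$, and this is summable because $\kappa>2r$. As before,
\begin{align*}
\Big\|\sum_t(B_t\otimes B_t')(\psi f_{n-t})\Big\|^2&\le C\sum_{v,v'}\Big(\sum_t\omega_t(v)\omega_t(v')\Lambda_{n-t}\Big)^2\\
&=C\sum_{t,\tilde t}O(t,\tilde t)^2\Lambda_{n-t}\Lambda_{n-\tilde t}.
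\end{align*}
Summing over $n$ and using Lemma \ref{Lem:overlap} completes the proof.
\end{proof}

\subsection{Absolute continuity and estimates at finite time}\label{Sec:end}

Case (I) of Proposition \ref{Prop:moment} controls the boundary. Let $\varphi_n$ be the density of $\pi_n*(\nu\otimes\nu)$ with respect to $\nu\otimes\nu$.

\begin{corollary}\label{Cor:boundary}
If $\e$ is small enough, then for all $k\ge0$,
\[
\frac1{k+1}\sum_{n=0}^k\|\varphi_n-1\|^2_{L^2(\nu\otimes\nu)}\le C\e^2.
\]
\end{corollary}

\begin{proof}
In case (I) we have $\cL^nf_0=1$ and $\|f_n\|^2=1+\|f_n-1\|^2$. Since $\sum_{n\le k}\Lambda_n^2\le C\sum_{n\le k}\|f_n\|^2$, Proposition \ref{Prop:moment} gives
\[
\sum_{n\le k}\|f_n-1\|^2\le C\e^2\sum_{n\le k}\big(1+\|f_n-1\|^2\big).
\]
For small $\e$, the last term is absorbed by the left-hand side.
\end{proof}

Absolute continuity on the boundary does not by itself bound the dependence of $w_n$ and $w_n^\rho$, because the limit points forget how far the walks have travelled at time $n$. Case (II) keeps this information. Recall $\cE$ and $\Xi$ from \eqref{Eq:energy}, and set $e_n:=(1+n)^r\cE(\pi_n)$.

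\begin{proposition}\label{Prop:finite}
There is $\e_0\in(0,1)$ such that $\sum_{n=0}^ke_n\le C(k+1)$ for all $\e\le\e_0$ and $k\ge0$.
\end{proposition}

\begin{proof}
We work in case (II), and first show that for $t\ge1$,
\begin{equation}\label{Eq:Nash}
\|\cL^tf_k\|^2\le Ct^{-r}\|\varphi_k\|^2_{L^2(\nu\otimes\nu)}.
\end{equation}
The inverse transpose, followed by conjugation by the antidiagonal permutation matrix, is an automorphism of $G$ preserving $K$ and $P$. It sends $KgK$ to $Kg^{-1}K$. Hence $\Xi(g^{-1})=\Xi(g)$. As $\mu$ and $\pi$ are symmetric, it follows that
\[
\|\cL^tf_k\|^2=\cE\big((\mu_t\otimes\mu_t)*\pi_k\big)=\cE\big(\pi_k*(\mu_t\otimes\mu_t)\big).
\]
The last quantity is the integral over $(\xi,\xi')$ of the squared $\ell^2$-norm of
\[
(\gamma,\gamma')\longmapsto\big(\pi_k*(\mu_t\otimes\mu_t)\big)(\gamma,\gamma')\,J(\gamma,\xi)J(\gamma',\xi').
\]
We use the relation $J(gg',\xi)=J(g,\xi)J(g',g^{-1}\xi)$. It shows that this function is a positive combination, of total weight $\varphi_k(\xi,\xi')$, of translates of functions of the form $\mu_tJ(\cdot,\eta)\otimes\mu_tJ(\cdot,\eta')$ with $\eta,\eta'\in\cF$. By \eqref{Eq:Doob} and Lemma \ref{Lem:walk}, each of these is a probability measure with atoms at most $Ct^{-r}$, so its squared $\ell^2$-norm is at most $Ct^{-r}$. The triangle inequality gives \eqref{Eq:Nash}.

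Let $\Sigma_j:=\sum_{n\le2^j}e_n$. For $j\ge2$, Corollary \ref{Cor:boundary} provides $k\in[2^{j-2},2^{j-1}]$ with $\|\varphi_k\|\le C$. Proposition \ref{Prop:moment} and \eqref{Eq:Nash} yield
\[
\sum_{2^j<n\le2^{j+1}}\|f_n\|^2\le C2^{j(1-r)}+C\e^2\sum_{n=k}^{2^{j+1}}\Lambda_n^2.
\]
Multiply by $2^{jr}$, and use $(1+n)^r\Lambda_n^2\le\sum_{\ell\le n}e^{-c_1\ell}(1+\ell)^re_{n-\ell}$. This gives
\[
\Sigma_{j+1}\le\Sigma_j+C2^j+C\e^2\Sigma_{j+1}.
\]
If $C\e^2\le1/3$, then $\Sigma_{j+1}\le\frac32\Sigma_j+C2^j$, and so $\Sigma_j\le C2^j$.
\end{proof}

We take $\e_0$ small enough for Corollary \ref{Cor:boundary} as well. It remains to compare the weight $\Xi$ with $1/\mu_n$. Put
\[
Z_n(\gamma):=(1+n)^{r/2}\mu_n(\gamma)\,\Xi(\gamma).
\]

\begin{lemma}\label{Lem:weight}
There is $\eta\in(0,1)$ such that $\Eb\,Z_n(w_n)^{-\eta}\le C$ for all $n$.
\end{lemma}

\begin{proof}
Jensen's inequality for the measure $\gamma\nu$ gives $\Xi(\gamma)^{-\eta}\le\int J(\gamma,\xi)^{1-\eta}d\nu(\xi)$. So, by \eqref{Eq:Doob},
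\[
\Eb\,Z_n(w_n)^{-\eta}\le(1+n)^{-\eta r/2}\sum_{z\in V}\Pb(z_n=z)^{1-\eta}.
\]
For $z=a_vuo$, let
\[
\vartheta(z):=(1+n)^{-r/2}\exp\Big(-\frac{|v-n\lambda|}{\sqrt{1+n}}-C_3|u|\Big),
\]
with $C_3$ so large that $\sum_z\vartheta(z)\le C$. By H\"older's inequality,
\[
\sum_z\Pb(z_n=z)^{1-\eta}\le\Big(\sum_z\vartheta(z)\Big)^\eta\Big(\Eb\,\vartheta(z_n)^{-\eta/(1-\eta)}\Big)^{1-\eta}.
\]
For small $\eta$ this is at most $C(1+n)^{\eta r/2}$, by Lemma \ref{Lem:walk} and Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Set $\rho_1:=1-\e_0$.

\smallskip
\noindent\emph{Proof of (1).}
For $\zeta\in\C$, define
\[
\pi^{(\zeta)}:=\mu\otimes\mu+\zeta\sum_\gamma\mu(\gamma)\,(\delta_\gamma-\mu)\otimes(\delta_\gamma-\mu),
\]
so that $\pi^{(\e)}=\pi^\rho$. Expanding the convolution power gives a finite sum
\begin{equation}\label{Eq:squares}
\pi_n^{(\zeta)}=\sum_\iota\zeta^{\deg\iota}\,\sigma_\iota\otimes\sigma_\iota.
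\end{equation}
Here each real measure $\sigma_\iota$ is a convolution of $n$ factors, of which $\deg\iota$ have the form $\mu(\gamma)^{1/2}(\delta_\gamma-\mu)$ and the others equal $\mu$.

For the lower bound, integrate $\gamma\nu(A)\,\gamma'\nu(A)$ against \eqref{Eq:squares} with $\zeta=\e$, where $A\subset\cF$ is a Borel set. Every term is non-negative. Keeping those whose last $n-1$ factors equal $\mu$, we get
\[
\|\pi_n^\rho-\mu_n\otimes\mu_n\|_\TV\ge\e\sum_\gamma\mu(\gamma)\big(\gamma\nu(A)-\nu(A)\big)^2.
\]
The sum is positive for some $A$, because $\nu$ is not $\Gamma$-invariant by Lemma \ref{Lem:walk}.

For the upper bound, let $e_n^0$ be the value of $e_n$ at $\e=\e_0$. By \eqref{Eq:squares},
\[
\cE(\pi_n^{(\zeta)})=\sum_{\iota,\iota'}\zeta^{\deg\iota}\,\bar\zeta^{\deg\iota'}\Big(\sum_\gamma\sigma_\iota(\gamma)\sigma_{\iota'}(\gamma)\Xi(\gamma)\Big)^2.
\]
The coefficients are non-negative, so $(1+n)^r\cE(\pi_n^{(\zeta)})\le e_n^0$ on the disc $|\zeta|\le\e_0$. Partition $(\supp\mu_n)^2$ according to the value of $\min(Z_n(\gamma),Z_n(\gamma'))$. Let $D_0$ be the part where it is at least $1$, and for $j\ge1$ let $D_j$ be the part where it lies in $[e^{-j},e^{1-j})$. On $D_j$ we have
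\[
\frac1{\Xi(\gamma)\Xi(\gamma')}\le e^{2j}(1+n)^r\mu_n(\gamma)\mu_n(\gamma').
\]
By the Cauchy--Schwarz inequality,
\[
\|\mathbf 1_{D_j}\pi_n^{(\zeta)}\|_{\ell^1}\le e^j(1+e_n^0)\quad\text{for $|\zeta|\le\e_0$}.
\]
For $\zeta\in[0,\e_0]$, the measure $\pi_n^{(\zeta)}$ is a probability with marginals $\mu_n$. Lemma \ref{Lem:weight} then gives the better bound $Ce^{-\eta j}$.

The function $\zeta\mapsto\log\|\mathbf 1_{D_j}\pi_n^{(\zeta)}\|_{\ell^1}$ is subharmonic. Apply the two-constants theorem \cite[Section 4.3]{Ran} in the disc slit along $[0,\e_0]$. The harmonic measure of the circle, seen from $\zeta$, tends to $0$ as $\zeta\to0$. Choose $\e_2>0$ so that it is at most $\eta/4$ for $|\zeta|\le\e_2$. For such $\zeta$,
\[
\|\mathbf 1_{D_j}\pi_n^{(\zeta)}\|_{\ell^1}\le C(1+e_n^0)e^{-\eta j/2}.
\]
Summing over $j$ bounds $\|\pi_n^{(\zeta)}\|_{\ell^1}$ by $C(1+e_n^0)$ on this smaller disc. The Schwarz lemma now gives, for $\e\le\e_2$,
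\[
\mathsf d_n:=\|\pi_n^{(\e)}-\pi_n^{(0)}\|_\TV\le C\e(1+e_n^0).
\]
Convolution with a probability measure contracts total variation, so $\mathsf d_n\le\mathsf d_k+\mathsf d_{n-k}$. Averaging over $0\le k\le n$ and using Proposition \ref{Prop:finite}, we obtain $\mathsf d_n\le C\e$. For $\e>\e_2$ this bound is trivial.

\smallskip
\noindent\emph{Proof of (2).}
Let $I_n:=2H(\mu_n)-H(\pi_n)$. By Jensen's inequality and Lemma \ref{Lem:weight},
\begin{align*}
I_n&=\Eb\log\big((1+n)^r\pi_n(w_n,w_n^\rho)\,\Xi(w_n)\Xi(w_n^\rho)\big)-2\,\Eb\log Z_n(w_n)\\
&\le\log e_n+C.
\end{align*}
Now $I_n$ is the relative entropy of $\pi_n$ with respect to $\mu_n\otimes\mu_n$. Relative entropy is additive on products and decreases under maps, so $I_n\le I_k+I_{n-k}$. Averaging over $k$ and using Proposition \ref{Prop:finite} gives $I_n\le C$.

\smallskip
\noindent\emph{Proof of (3).}
The measures $\pi_n*(\nu\otimes\nu)=\Eb[w_n\nu\otimes w_n^\rho\nu]$ converge weakly to $\nu_\pi$. By Corollary \ref{Cor:boundary}, the Ces\`aro means of their densities lie within $C\e$ of $1$ in $L^2$. Hence $\nu_\pi$ has a density $\varphi$ with $\|\varphi-1\|_{L^2}\le C\e$.

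Since $\nu_\pi=\pi*\nu_\pi\ge\rho\,(\mu\otimes\mu)*\nu_\pi$, the set $\{\varphi=0\}$ is invariant, up to null sets, under the symmetric set $\supp(\mu\otimes\mu)$. So the event that the limit points of two independent walks fall in this set is invariant under the shift of increments. Its probability is $0$ or $1$, and it is not $1$ because $\int\varphi=1$.

\smallskip
\noindent\emph{Proof of (4).}
As $\Gamma$ is non-amenable, $h(\mu)>0$ \cite{KV}. Choose $k$ with $H(\mu_k)/k<2h(\mu)$. By subadditivity $h(\pi^\rho)\le H(\pi_k^\rho)/k$, and the right-hand side tends to $H(\mu_k)/k$ as $\rho\to0$. Thus $h(\pi^\rho)<2h(\mu)$ for $\rho$ below some $\rho_0>0$, and $\rho_0\le\rho_1$ by (2).

Fix numbers $h(\pi^\rho)<h_1<h_2<2h(\mu)$. We apply the Shannon theorem for random walks \cite[Theorem 2.1]{KV} to both measures. Up to a mass tending to $0$, the measure $\pi_n^\rho$ is carried by at most $e^{nh_1}$ points, and $\mu_n\otimes\mu_n$ by atoms of size at most $e^{-nh_2}$. Their distance therefore tends to $1$.
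\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:intro}]
The simple random walk is symmetric, isotropic and generating, and $r=d-1\ge2$. The group $\SL_d(F)$ has property (T) \cite[Section 1.4]{BHV} and fixes no non-zero vector of $L^2_{00}$. So $\Gamma$ has strong spectral gap, and Theorem \ref{Thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:trees}]
The first group is the product of the free groups of ranks $3$ and $7$. Its simple random walk projects to a lazy simple random walk on the first factor, which is noise stable by \cite[Theorem 1.1]{BT}. Projection commutes with resampling and decreases total variation, so the walk on the product is noise stable.

The second group is the image in $\PGL_2(\Q_5)\times\PGL_2(\Q_{13})$ of the integral Hamilton quaternions congruent to $1$ modulo $2$ whose norm has the form $5^k13^l$. It is a congruence lattice acting simply transitively on the vertices of $T_6\times T_{14}$, see \cite{Moz} and \cite[Section 2.4]{BM}. By the Jacquet--Langlands correspondence and the Ramanujan bound, every irreducible constituent of $L^2(\Gamma\backslash G)$ is either one-dimensional or tempered at both primes \cite[Chapter 6 and Appendix]{Lub}. One-dimensional constituents are orthogonal to $L^2_{00}$, and a tempered representation of a non-amenable group has no almost invariant vectors. The lattice thus has strong spectral gap, and its simple random walk is not noise stable by Theorem \ref{Thm:main}.
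\end{proof}

\end{document}
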